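\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\TT}{\mathsf T}

\title{Second-Order Accuracy of Wild Bootstrap Bands\\
for Multivariate Nelson-Aalen Estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the term of order $n^{-1/2}$ in the wild bootstrap approximation to
the supremum statistics of the multivariate Nelson-Aalen estimator under Aalen's
multiplicative intensity model. For independent and identically distributed
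individuals this yields the exact leading coverage error of linear, equal
precision and Hall-Wellner bands. Whatever the multiplier law (with eight
moments), the wild bootstrap bands undercover, and by more than the Brownian
bridge bands overcover. In particular, multipliers with skewness one are not
second-order correct. An explicit continuity correction removes the error.
\end{abstract}

\section{Introduction}

The uncertainty of a Nelson-Aalen estimate is usually reported by a
time-simultaneous confidence band. The classical bands take their critical values
from a Brownian bridge (Hall and Wellner, 1980; Nair, 1984; Bie et al., 1987).
A popular alternative is the \emph{wild bootstrap} (Wu, 1986; Lin, 1997), which
weights the observed jumps with independent standardized multipliers. Bluhmki et
al.\ (2016, Theorem~3.1) proved its conditional weak convergence for the
multivariate Nelson-Aalen estimator in the multiplicative intensity model. Their
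result has been extended to regression models and to general counting process
statistics by Dobler et al.\ (2019) and Dietrich et al.\ (2023).

These theorems are of first order, so they neither quantify the coverage error
nor distinguish between multipliers. In regression, multipliers with skewness one
give second-order correctness (Liu, 1988). Bluhmki et al.\ (2016, Section~5)
suggested that the same might hold for their bands and left the convergence rate
open. Second-order results exist for Efron's bootstrap at a fixed time point
(Chen and Lo, 1996; Strawderman and Wells, 1997) and for maxima of
high-dimensional sums (Koike, 2024). The closest work on bands is by Lin et al.\
(2026). They observe undercoverage in simulations and point out that the
bootstrap compares two step functions, whereas the true cumulative hazard is
continuous. They propose an adjustment called box calibration, prove its
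first-order validity, and note that a higher-order theory for bands is missing.

The aim of this article is to provide that theory. For nominal coverage $p$, we
show that the actual coverage is, up to $o(n^{-1/2})$,
\[
p+\frac16\,\frac{K}{\sqrt n}\quad\text{(Brownian bridge)},\qquad
p-\Big(\rho-\frac16\Big)\frac{K}{\sqrt n}\quad\text{(wild bootstrap)}.
\]
Here $K>0$ does not depend on the multipliers, while $\rho$ depends only on their
law and always exceeds $1/3$. This answers the question of Bluhmki et al.\ in the
negative. It also shows how to repair the procedure.

The constant $\rho$ comes from the corrected diffusion approximations of Siegmund
(1979) and Siegmund and Yuh (1982); see also Gobet and Menozzi (2010). Our method
is closest to that of Keener (2013), who evaluates a solution of the heat
equation along an i.i.d.\ random walk. We borrow this idea and two devices that
he attributes to Hogan: counting visits near the boundary, and conditioning at a
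slightly lower boundary. Keener's theorem assumes Cram\'er's condition and a
smooth payoff, which excludes crossing probabilities. We have to treat such
probabilities, as well as counting process martingales, lattice multipliers,
random boundaries, and critical values that depend on the whole sample.

Section~\ref{sec:model} introduces the model. Section~\ref{sec:main} contains the
expansions of the sampling and bootstrap distributions, and
Section~\ref{sec:app} applies them to confidence bands. A discussion follows in
Section~\ref{sec:disc}. The proofs are given in the Appendix.

\section{Estimation in the Multiplicative Intensity Model}\label{sec:model}

We use the notation of Andersen et al.\ (1993). Let $(N_1,\dots,N_k)$ be a
counting process on $[0,\tau]$ without common jumps. Its intensities with respect
to a filtration $(\F_t)$ are $\alpha_jY_j$, where $Y_j\ge0$ is adapted and
left-continuous and $A_j(t)=\int_0^t\alpha_j\,ds$ is finite. With
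$J_j=\mathbf 1\{Y_j>0\}$ and $0/0=0$, put
\[
h_j=\sqrt n\,\frac{J_j}{Y_j},\qquad
\hat A_j(t)=\int_0^t\frac{J_j}{Y_j}\,dN_j,\qquad
W_j=\sqrt n(\hat A_j-A_j),\qquad
\hat\sigma_j^2(t)=\int_0^th_j^2\,dN_j .
\]
Our basic assumption is the usual one, with some added regularity.
\begin{itemize}
\item[(A1)] Each $\alpha_j$ is positive and continuous on $(0,\tau]$. There are
positive continuous functions $y_j$ on $[0,\tau]$ with
$\sup_t|Y_j(t)/n-y_j(t)|\to0$ in probability.
\end{itemize}
Let $\sigma_j^2(t)=\int_0^t\alpha_j/y_j\,ds$. Under (A1), $\hat\sigma_j^2$ is
uniformly consistent for $\sigma_j^2$, and $(W_j)$ converges weakly to
$(U_j)=(B_j\circ\sigma_j^2)$ with independent Brownian motions $B_j$ (Andersen et
al., 1993, Theorem~IV.1.2).

Condition (A1) alone implies no rate for the sampling distribution, because $Y_j$
may vanish on an event whose probability decreases arbitrarily slowly. For
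statements about that distribution we therefore add the following.
\begin{itemize}
\item[(A2)] The $N_j$ and $Y_j$ are sums over $n$ i.i.d.\ individuals. Each
individual follows the above model in its own filtration, with at-risk processes
bounded by a constant. These filtrations are independent and generate $(\F_t)$.
\end{itemize}

\begin{example}
Condition (A2) covers survival, competing risks and Markovian multistate data
with independent right-censoring and left-truncation. It also covers recurrent
events. The number of events per individual need not be bounded.
\end{example}

\section{Expansions for the Brownian and Wild Bootstrap Approximations}
\label{sec:main}

Fix $0<t_1<t_2\le\tau$ and a positive $C^\infty$ function $q$ on $(0,\infty)$.
The choices $q(s)=1$, $\sqrt s$ and $1+s$ give constant width, equal precision
and Hall-Wellner bands. In this section $j$ ranges over $1,\dots,k$ and $t$ over
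$[t_1,t_2]$. Let $S_n$ be either of the statistics
\begin{equation}\label{eq:S}
\sup_{j,t}\frac{|W_j(t)|}{q(\hat\sigma_j^2(t))},\qquad
\sup_{j,t}\frac{\sqrt n\,\hat A_j(t)\,|\log\hat A_j(t)-\log A_j(t)|}
{q(\hat\sigma_j^2(t))}.
\end{equation}
A statistic is set to $\infty$ whenever it is undefined.

\subsection{The Brownian Approximation}

For $c>0$ define
\begin{align*}
F(c)&=P\big(|U_j(t)|\le c\,q(\sigma_j^2(t))\text{ for all }j,t\big),\\
K(c)&=\frac{d}{d\delta}\,
P\big(|U_j(t)|\le c\,q(\sigma_j^2(t))+\delta/y_j(t)\text{ for all }j,t\big)
\Big|_{\delta=0}.
\end{align*}
The Appendix shows that $F'$ and $K$ exist and are positive and continuous. The
Brownian bridge method estimates $F(c)$ by $\hat F(c)$, the probability, for
fixed data, that $|B_j(s)|\le cq(s)$ for all $j$ and all
$s\in[\hat\sigma_j^2(t_1),\hat\sigma_j^2(t_2)]$.

\begin{theorem}\label{th:sampling}
Under (A1) and (A2), locally uniformly in $c>0$,
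\[
P(S_n\le c)=F(c)+\frac{K(c)}{6\sqrt n}+o(n^{-1/2}).
\]
\end{theorem}

\subsection{The Wild Bootstrap}

Attach to each jump of each $N_j$ its own copy of a variable $G$, independently
of each other and of the data $\mathcal C_0$. Writing $G_j(s)$ for the multiplier
of a jump at $s$, let
\[
\hat W_j(t)=\int_0^th_jG_j\,dN_j,\qquad
\sigma_j^{*2}(t)=\int_0^th_j^2G_j^2\,dN_j .
\]
\begin{itemize}
\item[(A3)] $EG=0$, $EG^2=1$ and $EG^8<\infty$. If $G$ is concentrated on
$d\mathbb Z$ for some $d>0$, then no $y_j$ is constant on $[0,t_1]$.
\end{itemize}
The last requirement holds, for instance, for right-censored survival and
competing risks data. Hence Poisson multipliers are included.

For constants $\lambda_+,\lambda_-$ with mean $\lambda=(\lambda_++\lambda_-)/2$,
put
\begin{equation}\label{eq:Sstar}
S_n^*=\sup_{j,t}
\frac{\max\{\hat W_j(t)+\lambda_+h_j(t),\,-\hat W_j(t)+\lambda_-h_j(t)\}}
{q(\sigma_j^{*2}(t))}.
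\end{equation}
The ordinary wild bootstrap has $\lambda_\pm=0$. All results remain true with
$\hat\sigma_j^2$ in place of $\sigma_j^{*2}$.

Let $H_\pm$ be the first strictly positive value of a random walk that starts at
zero and has steps distributed as $\pm G$. Define
\[
\rho_\pm=\frac{EH_\pm^2}{2EH_\pm},\qquad \rho=\frac{\rho_++\rho_-}2 .
\]

\begin{lemma}\label{lem:rho}
We have $\rho_+-\rho_-=EG^3/3$ and $\rho\ge2^{-3/2}>1/3$.
\end{lemma}

The next theorem refines the conditional limit theorem of Bluhmki et al.\ (2016)
for the band statistics. Like that theorem, it does not require (A2).

\begin{theorem}\label{th:boot}
Under (A1) and (A3), locally uniformly in $c>0$,
\[
P(S_n^*\le c\mid\mathcal C_0)=\hat F(c)+(\rho-\lambda)\frac{K(c)}{\sqrt n}
+o_P(n^{-1/2}).
\]
\end{theorem}

\begin{remark}
(a) Both correction terms measure the mean excess over the boundary at the first
crossing, in units of the local jump size $h_j$. The Nelson-Aalen process jumps
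upwards and drifts downwards. Its mean excesses are $1/3$ and $0$, with average
$1/6$. The bootstrap process jumps in both directions. The usual skewness term
cancels between the two boundaries.

(b) The lattice condition in (A3) cannot simply be dropped. If $k=1$,
$Y_1\equiv n$, $q\equiv1$, $\lambda_\pm=0$ and $G$ is integer-valued, then $S_n^*$
takes values in $n^{-1/2}\mathbb Z$. No expansion that is continuous in $c$ can
then hold.
\end{remark}

\section{Statistical Applications}\label{sec:app}

\subsection{Coverage of Confidence Bands}

Fix $p\in(0,1)$. Let $c_p$, $\hat c$ and $c^*$ be the $p$-quantiles of $F$, of
$\hat F$ and of the conditional law of $S_n^*$. For a critical value $c$, the
statistics \eqref{eq:S} give the simultaneous bands
\[
\hat A_j\mp\frac{c\,q(\hat\sigma_j^2)}{\sqrt n},\qquad
\hat A_j\exp\Big(\mp\frac{c\,q(\hat\sigma_j^2)}{\sqrt n\,\hat A_j}\Big),
\qquad j=1,\dots,k,
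\]
which cover $(A_1,\dots,A_k)$ on $[t_1,t_2]$ exactly when $S_n\le c$. For $k=1$
these include the five bands in Corollary~4.1 of Bluhmki et al.\ (2016). As in
Andersen et al.\ (1993), the supremum of the Brownian bridge is taken over a full
interval.

\begin{theorem}\label{th:cover}
Under (A1)--(A3),
\begin{align*}
P(S_n\le\hat c)&=p+\frac16\,\frac{K(c_p)}{\sqrt n}+o(n^{-1/2}),\\
P(S_n\le c^*)&=p+\Big(\frac16-\rho+\lambda\Big)\frac{K(c_p)}{\sqrt n}
+o(n^{-1/2}).
\end{align*}
\end{theorem}

Together with Lemma~\ref{lem:rho} this gives the following.

\begin{corollary}\label{cor:neg}
Assume (A1)--(A3) and $\lambda_\pm=0$. For every multiplier law and every level,
the wild bootstrap band undercovers by an amount of exact order $n^{-1/2}$, and
\[
\lim_{n\to\infty}\frac{p-P(S_n\le c^*)}{P(S_n\le\hat c)-p}
=6\rho-1\ge\frac3{\sqrt2}-1>1 .
\]
\end{corollary}

Table~\ref{tab} lists common multipliers. For the Rademacher and Poisson laws
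$H_-=1$, and for the exponential law $H_+$ is standard exponential.
Lemma~\ref{lem:rho} then gives the other entry. The normal value is classical
(Siegmund, 1985). Centered Poisson multipliers have skewness one, yet their
leading error exceeds that of normal multipliers.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
Multiplier & $\rho_+$ & $\rho_-$ & Error ratio $6\rho-1$ &
Correction $\rho-1/6$\\ \hline
Rademacher & $1/2$ & $1/2$ & $2$ & $1/3$\\
Standard normal & $0.5826$ & $0.5826$ & $2.50$ & $0.416$\\
Centered Poisson & $5/6$ & $1/2$ & $3$ & $1/2$\\
Centered exponential & $1$ & $1/3$ & $3$ & $1/2$
\end{tabular}
\caption{Constants for common multipliers. The normal entries are rounded.}
\label{tab}
\end{table}

\subsection{Second-Order Correct Bands}

\begin{corollary}\label{cor:pos}
Under (A1)--(A3), the band based on \eqref{eq:Sstar} has coverage
$p+o(n^{-1/2})$ if and only if $\lambda=\rho-1/6$.
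\end{corollary}

The correction is the same for all $p$, $q$ and $k$, and it needs no additional
estimation or resampling. With Poisson multipliers, for example, one replaces
$|\hat W_j(t)|$ by $|\hat W_j(t)|+\sqrt nJ_j(t)/(2Y_j(t))$.

\begin{remark}
The choice $(\lambda_+,\lambda_-)=(1,0)$ is the analogue on $[t_1,t_2]$ of the box
calibration of Lin et al.\ (2026), applied to the wild bootstrap. Its error
coefficient is $2/3-\rho$. It is therefore second-order correct with centered
Poisson or exponential multipliers, and slightly conservative with normal ones.
\end{remark}

\section{Discussion and Further Research}\label{sec:disc}

The leading coverage error of wild bootstrap bands is a boundary effect. No choice
of moments removes it, but a shift by a known fraction of the jump size does.

Our results are asymptotic, and we report no simulations. In the study of Bluhmki
et al.\ (2016), the Brownian bridge bands were conservative and the wild bootstrap
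bands mostly had lower coverage, which agrees with the signs in
Theorem~\ref{th:cover}. Their wild bootstrap bands were often closer to the
nominal level. Their event times were drawn from a discrete distribution,
however, so that study lies outside the present model.

We do not determine the order of the remainder after correction, and we do not
claim that eight moments or the bound $2^{-3/2}$ are optimal. One-sided bands,
differences of hazards and other resampling schemes would need further work.

\appendix
\section{Proofs}

Throughout, $\ep=n^{-1/2}$, $\inf\emptyset=\infty$, and $C$ is a constant that may
change from line to line. We take $k=1$ and drop the index $j$ until
Section~\ref{app:multi}. The statistics are invariant under increasing time
changes, so we may assume $\sigma^2(t)=t$, that is, $\alpha=y$. We use Rebolledo's
central limit theorem, the Burkholder-Rosenthal inequality and Girsanov's theorem
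in their standard forms.

\subsection{Ladder Heights}

We need three classical facts (Feller, 1971; Lai, 1976; Siegmund, 1985). First,
$EH_\pm^2<\infty$ when $E|G|^3<\infty$. Second, for a constant $w_0\in(0,1]$,
\begin{equation}\label{eq:WH}
1-Ee^{itG}=w_0\,(1-Ee^{itH_+})(1-Ee^{-itH_-}).
\end{equation}
Third, let $\mathsf e(x)$ be the mean excess of the walk at its first passage
above $x$. If $H_+$ is non-arithmetic, then $\mathsf e(x)\to\rho_+$ as
$x\to\infty$. If $H_+$ has span $d$, then $\mathsf e$ approaches a $d$-periodic,
piecewise linear function with average $\rho_+$. In the latter case $G$ is
concentrated on $d\mathbb Z$ by \eqref{eq:WH}.

\begin{proof}[Proof of Lemma~\ref{lem:rho}]
The coefficients of $t^2$ and $t^3$ in \eqref{eq:WH} give $w_0EH_+EH_-=1/2$ and
$\rho_+-\rho_-=EG^3/3$. Since $\rho_\pm\ge EH_\pm/2$, we get
$\rho\ge\frac12(EH_+EH_-)^{1/2}\ge2^{-3/2}$.
\end{proof}

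\subsection{The Brownian Problem}

Let $\theta=(c,a,b)$ with $c>0$ and $0<a<b$. Put $g=cq$ and
$\TT=\inf\{s\in[a,b]:|B_s|>g(s)\}$ for a Brownian motion $B$. Let $u(s,w)$ be the
probability that a Brownian motion started at $(s,w)$ stays between $\pm g$ during
$[a\vee s,b]$, and write $F(\theta)=u(0,0)$. The function $u$ is even in $w$ and
solves $\mathcal Lu:=u_s+\frac12u_{ww}=0$. By Hopf's lemma,
$\nu(s):=-u_w(s,g(s))$ is positive on $[a,b)$.

We use the local estimates for parabolic equations (Lady\v zenskaja et al., 1968,
Chapter~IV). Consider a solution in a box, possibly cut by one smooth lateral
boundary or by the terminal line. On a smaller concentric box, its derivatives are
bounded in terms of its supremum and the derivatives of its boundary data. If a
bounded measurable drift is added to $\mathcal L$, then $u_w$ is still continuous
up to a smooth lateral boundary on which $u=0$.

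Measure distances by $((s-s')^2+(w-w')^4)^{1/4}$. Let $r_a$ and $r_b$ be the
distances, truncated at $1$, to the corners $(a,\pm g(a))$ and $(b,\pm g(b))$. The
\emph{order} of $\partial_s^i\partial_w^l$ is $m=2i+l$. Rescale boxes whose size
is a small multiple of the distance to the nearest corner. On $[a,b]$ the data are
constant on each face, so derivatives of order $m$ are $O(r_b^{-m})$. In
particular, $u(a,\cdot)$, continued by zero, is Lipschitz and piecewise smooth.
Thus $u\le Cr_a$, and the same rescaling on $[0,a]$ gives
\begin{equation}\label{eq:der}
|u|\le Cr_a,\qquad
|\partial_s^i\partial_w^lu|\le C(r_a^{1-m}+r_b^{-m}),\quad m\ge1,
\end{equation}
locally uniformly in $\theta$. By compactness, these derivatives depend
continuously on $\theta$ away from the corners.

For $s>a$, extend $u$ beyond $\pm g(s)$ by its Taylor polynomial of degree four in
$w$. At distance $x\le r_b$ outside the strip, \eqref{eq:der} persists for
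$m\le4$, and $\mathcal Lu=O(x^2r_b^{-4})$.

The function $F(\theta)$ has continuous partial derivatives in $a$ and $b$. For
$a$, integrate $u(a,\cdot)$ against the density of $B_a$, noting that $u$ on the
strip does not depend on $a$. For $b$, integrate the density of the killed motion
at time $b$. That density solves the forward equation and is smooth up to the
lateral boundary after time $a$.

\subsection{A Common Description of the Processes}

Put $e_n=\ep^{5/8}$ and $r_n=\ep^{3/5}$. Then
\[
e_n=o(r_n),\qquad r_n^{7/4}=o(\ep),\qquad e_n^2r_n^{-1/4}=o(\ep).
\]
Let $\theta_n\to\theta$. We usually suppress the index $n$ on $c,a,b,g,u,\nu$. In
each of the following three cases we specify a process $X$, adapted processes
$\ell_\pm$ and a stopping time $\zeta$. The event of interest is $\{T=\infty\}$,
where
\[
T=\inf\{s\in[a,b]:X_s>g(s)+\ep\ell_+(s)\text{ or }X_s<-g(s)-\ep\ell_-(s)\}.
\]
All processes are stopped at $\zeta$.

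\medskip\noindent\textbf{Case P (sampling).}
Assume (A1) and (A2). Let $X=W$, $(a,b)=(t_1,t_2)$ and
$V=\sqrt n(\hat\sigma^2-\sigma^2)$. Put $\delta_n=E\sup|Y/n-y|+n^{-1/4}$, which
tends to zero. Let $\zeta$ be the first time at which $|Y/n-y|>\delta_n$ or
$|W|+|V|>\ep^{-3/8}$. With $M=N-\int\alpha Y\,ds$, Taylor's formula gives
\begin{equation}\label{eq:V}
V(t)=\ep\int_0^t\frac{dM}{y^2}-\ep\int_0^t\frac{Y-ny}{y^2}\,\alpha\,ds+R_n(t)
\end{equation}
up to $\zeta$. The variables $\sqrt n(Y(s)/n-y(s))$ are bounded in every $L^m$,
uniformly in $s$. By the Burkholder-Rosenthal inequality, so are $\sup|W|$,
$\sup|V|$ and $\sup|R_n|/\ep$. Combining this with the bounded differences
inequality for $\sup|Y/n-y|$, we get $P(\zeta\le b)=O(n^{-m})$ for every $m$.

For the linear statistic the boundaries are $\pm cq(\hat\sigma^2)$. For the
logarithmic one they are
$\sqrt n\hat A\{1-\exp(\mp\ep cq(\hat\sigma^2)/\hat A)\}$. Hence, uniformly,
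\begin{equation}\label{eq:ell}
\ell_\pm=cq'V+\ell_\pm^0+o(1),
\end{equation}
with $\ell_\pm^0=0$ and $\ell_\pm^0=\mp c^2q^2/(2A)$, respectively. The boundaries
move only at jumps of $N$, each time by $O(\ep^2)$.

\medskip\noindent\textbf{Case S (bootstrap).}
Assume (A3), and fix a sequence of data sets with
$\sup|Y/n-y|+\sup|\hat\sigma^2-\sigma^2|\to0$, the suprema being over $[0,t_2]$.
Let $h_i$ be the value of $h$ at the $i$th jump and $s_i=h_1^2+\dots+h_i^2$. Then
$h_i/\ep-1/y(s_i)\to0$ uniformly. Put $a=\hat\sigma^2(t_1)$,
$b=\hat\sigma^2(t_2)$ and
\[
X_s=\sum_{s_i\le s}h_iG_i,\qquad V(s)=\sqrt n\sum_{s_i\le s}h_i^2(G_i^2-1).
\]
Time is restricted to the grid $(s_i)$, which contains $a$ and $b$.

We condition each $G_i$ on $|G_i|\le\ep^{-3/8}$. As $EG^8<\infty$, this changes
all probabilities by $o(\ep)$, and it changes the $m$th moment by
$O(\ep^{3(8-m)/8})$. Let $\zeta$ be the first time at which $|V|>\ep^{-3/8}$.
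Since $\sup|V|$ is bounded in $L^4$, we have $P(\zeta\le b)=O(\ep^{3/2})$.
Relation \eqref{eq:ell} holds with $\ell_\pm^0=-\lambda_\pm/y$. If $\hat\sigma^2$
is used in \eqref{eq:Sstar}, the term with $V$ is absent.

\medskip\noindent\textbf{Case B (Brownian).}
Here $X=B$, $V=0$, $\zeta=\infty$, and $\ell_\pm=\ell_\pm^0$ is a fixed continuous
function. Any positive null sequence may serve as $\ep$.

\medskip
In all cases, the jumps of $X$ and the quantities $\ep|\ell_\pm|$ are $O(e_n)$,
and $\sup|\ell_\pm|$ is bounded in $L^4$. The pair $(X,V)$ converges weakly to a
continuous centered Gaussian process $(B,\mathsf V)$. In Case P, tightness follows
from \eqref{eq:V} and the moment bounds, and the finite-dimensional limits follow
from the central limit theorem for i.i.d.\ vectors.

By Taylor's formula, $f(s,X_s)$ has the compensator
\begin{equation}\label{eq:comp}
\int\big\{\mathcal Lf+\ep\gamma_nf_{ww}+\ep\kappa_nf_{www}
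+O(e_n^2\|f\|)\big\}\,ds .
\end{equation}
Here $\|f\|$ is the supremum of the derivatives of orders $1$ to $4$ within
distance $Ce_n$ of the current point. We use \eqref{eq:comp} separately on $[0,a]$
and $[a,b]$.
\begin{itemize}
\item In Case P, $\gamma_n=\sqrt n(ny/Y-1)/2$ and $\kappa_n=y(n/Y)^2/6$.
\item In Case S, $\gamma_n=0$ and $\kappa_n=h_iEG^3/(6\ep)$. The integrand is
evaluated at the preceding grid point, and the remainder absorbs the truncation
errors.
\item In Case B, $\gamma_n=\kappa_n=0$.
\end{itemize}
Thus $\kappa_n$ converges uniformly to a bounded deterministic function, and
$\ep\gamma_n\to0$ uniformly. Moreover, $\gamma_n(s)$ is bounded in $L^4$ uniformly
in $s$, and for fixed $s$ the pair $(X,\gamma_n(s))$ has a centered Gaussian
limit. Put $\bar T=T\wedge b\wedge\zeta$.

\subsection{Expansions at a Fixed Critical Value}

\begin{lemma}\label{lem:corner}
For $x\ge r_n$, along the path $(s,X_s)_{s\le\bar T}$,
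\[
P(\inf r_a\le x)\le Cx^{3/4},\qquad P(\inf r_b\le x)\le Cx^{7/4}.
\]
This remains true if $X$ has an additional bounded drift.
\end{lemma}

\begin{proof}
It suffices to treat small $x$ and the upper corners. Let
\[
f=e^{C_1\vartheta}\vartheta^{-\mu/2}\varphi(z),\qquad
\varphi=\varphi_0+\delta\varphi_1,\qquad \varphi_1(z)=(1+z^2)^{-1}.
\]
For the first bound we work on $[0,a+x^2]$ with
\[
\mu=3/4,\quad\vartheta=a+2x^2-s,\quad z=(g(a)-w)/\sqrt\vartheta,\quad
\varphi_0=e^{-z^2/2}.
\]
For the second we work on $[a,b]$, on the event $T>a$, with
\[
\mu=7/4,\quad\vartheta=b+2x^2-s,\quad z=(g(s)+x-w)/\sqrt\vartheta,\quad
\varphi_0=ze^{-z^2/2}.
\]
In the second case only $z\ge0$ occurs, because $e_n=o(x)$.

Write $\mathcal D\varphi=\varphi''+z\varphi'+\mu\varphi$. In both cases
$\mathcal D\varphi_0=-\varphi_0/4$. The ratio $\mathcal D\varphi_1/\varphi_1$ tends
to $\mu-2<0$ at zero and at infinity. So $\mathcal D\varphi\le-\varphi/C$ for a
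small fixed $\delta>0$. Also $|\varphi^{(l)}|\le C(1+|z|)^{-l}\varphi$. Hence the
derivatives of $f$ of order $m$ are $O(f\vartheta^{-m/2})$, and $f$ varies by a
bounded factor within distance $Ce_n$.

As $e_n^2=o(\vartheta)$, the integrand in \eqref{eq:comp} is at most
\[
f\Big\{-C_1-\frac{1-o(1)}{C\vartheta}+\frac C{\sqrt\vartheta}\Big\},
\]
also in the presence of a bounded drift. For large $C_1$ this is negative, so
$f(s,X_s)$ is a nonnegative supermartingale up to $\bar T$. Its initial value is
bounded, and $f\ge x^{-\mu}/C$ within distance $x$ of the corner. The maximal
inequality gives the claim.
\end{proof}

Let $\mathcal E_\pm$ be the event that $a<T\le b\wedge\zeta$ and the exit is on the
upper or lower side. On these events let $D\ge0$ be the excess of $X_T$ over the
boundary, and put $D=0$ otherwise. For the rest of this subsection,
$(\rho_+,\rho_-)$ means $(1/3,0)$ in Case P and $(0,0)$ in Case B.

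\begin{lemma}\label{lem:excess}
The variables $D/\ep$ are bounded in $L^4$. For continuous $\psi$ with compact
support in $(a,b)$,
\[
E\big[\psi(T)\{D/\ep-\rho_\pm/y(T)\};\mathcal E_\pm\big]\to0 .
\]
\end{lemma}

\begin{proof}
In Case B, and on $\mathcal E_-$ in Case P, we have $D=0$. By symmetry in Case S,
it remains to consider $\mathcal E_+$.

\emph{Moments.} In Case P, $D\le C\ep$. In Case S, let $1\le x\le C\ep^{-3/8}$ and
suppose that the walk is within $x\ep$ of the upper boundary. During the next
$\lceil C_2x^2\rceil$ steps the boundary moves by at most
$C\ep+C\sum h_i^2(1+G_i^2)$, and the last sum has conditional mean $o(\ep)$. For
large $C_2$, the Berry-Esseen theorem shows that the walk is stopped within these
steps with conditional probability at least $1/4$. So the expected number of steps
that start within $x\ep$ of the boundary is $O(x^2)$.

A step from distance at least $x\ep/2$ can cross only if $C(1+|G|)\ge x$, and its
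excess is at most $C\ep(1+|G|)$. Summing over dyadic $x$ gives
$E[(D/\ep)^4;\mathcal E_+]\le CE(1+|G|)^6$. The same bound holds for the boundary
lowered by $L\ep$, with a constant independent of $L$.

\emph{Local approximation.} Let $T_L$ be the first passage time over this lowered
boundary, and let $\ep\Gamma$ be the remaining gap to the original boundary. For
large $L$, $\Gamma$ is large with high probability on $\{a<T_L\le b\}$. A Brownian
path crosses a smooth curve as soon as it touches it. Hence, for fixed $L$, weak
convergence gives
\[
\psi(T)\mathbf 1_{\mathcal E_+}-\psi(T_L)\mathbf 1\{T_L\le T\}\to0
\]
in probability, and likewise with $\psi/y$ in place of $\psi$.

Condition on the past at $T_L$, rescale space by $y(T_L)/\ep$, and consider time
spans of order $\ep^2$. The rescaled boundary moves by $o_P(1)$. In Case S, the
rescaled increments of $X$ are uniformly within $o_P(1)$ of a random walk with
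steps $G$. In Case P, the time change of $N$ by its compensator shows the same
with a compensated unit Poisson process, independent of the past. At its jump
times this process is a walk with steps $1-\mathsf E$, where $\mathsf E$ is
standard exponential. That walk has $\rho_-=1$, so $\rho_+=1/3$ by
Lemma~\ref{lem:rho}.

Suppose that a path is uniformly within $\delta$ of one whose excess over level
$x$ is $D(x)$. Comparing running maxima shows that its own excess over $x$ lies
between $D(x-\delta)-2\delta$ and $D(x+\delta)+2\delta$. By the moment bound, the
mean of $y(T_L)D/\ep$, weighted by any bounded function of the past, is therefore
asymptotically between those of
\[
\mathsf e(\Gamma y(T_L)-\delta)-2\delta\quad\text{and}\quad
\mathsf e(\Gamma y(T_L)+\delta)+2\delta
\]
for nonnegative weights. If $H_+$ is non-arithmetic, let $n\to\infty$,
$L\to\infty$ and $\delta\to0$.

\emph{Arithmetic multipliers.} Suppose that $H_+$ has span $d$. It suffices to
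make $\Gamma y(T_L)$ asymptotically uniform modulo $d$ and independent of $T_L$.
By (A3), $y$ takes uncountably many values on $(0,t_1)$. Choose $t'$ in this
interval such that $y(\TT)/y(t')$ is almost surely irrational on $\{\TT\le b\}$.
This is possible because the law of $y(\TT)$ has only countably many atoms.

Take a block of $m$ consecutive multipliers at time $t'$, with sum $\Sigma_m$.
Define $T_L$ from the path in which these multipliers are replaced by zero. For
$L$ large compared with $m$, the preceding argument is unchanged. Now
$\Gamma=\Gamma'-\Sigma_m/y(t')+o_P(1)$, where $(T_L,\Gamma')$ is independent of the
block. Given $(T_L,\Gamma')$, the $l$th Fourier coefficient of
$\{\Gamma'-\Sigma_m/y(t')\}y(T_L)$ modulo $d$ has modulus
\[
\big|E\exp(2\pi il\omega G/d)\big|^m+o(1),\qquad \omega=y(T_L)/y(t').
\]
For $l\ne0$ and irrational $\omega$, the base is less than one, because $G$ is
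nondegenerate and concentrated on $d\mathbb Z$. Let $n\to\infty$, $L\to\infty$,
$m\to\infty$ and $\delta\to0$, and apply Weyl's criterion.
\end{proof}

In Case P this proof is conditional on $\F_{T_L}$. We may therefore multiply
$\psi(T)$ by any bounded weight that is $\F_{T_L}$-measurable up to $o_P(1)$ for
each $L$. The proof also works under a contiguous law that multiplies the
intensity by $1+O(\ep)$.

\begin{proposition}\label{prop}
In all three cases, with the expectation evaluated at $\theta$,
\[
P(T=\infty)=F(\theta_n)+\frac\ep2\,
E\Big[\nu(\TT)\Big(\ell_+^0+\ell_-^0+\frac{\rho_++\rho_-}y\Big)(\TT);\,
a<\TT<b\Big]+o(\ep).
\]
\end{proposition}

\begin{proof}
Let $\chi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put
$f=u\,\chi(r_a/r_n)\chi(r_b/r_n)$. This function is bounded along the path, and it
satisfies \eqref{eq:der} with $r_a,r_b$ replaced by their maxima with $r_n$. Its
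two definitions at time $a$ agree on $\{T>a\}$.

We first estimate the expectation of \eqref{eq:comp} up to $\bar T$. By
Lemma~\ref{lem:corner}, the expected times spent in $\{r_a\le x\}$ and
$\{r_b\le x\}$ are $O(x^{11/4})$ and $O(x^{15/4})$. Summing over dyadic shells
gives the following.
\begin{itemize}
\item The term $\mathcal Lf$ contributes $O(r_n^{7/4})=o(\ep)$ from the regions
where the cutoffs act.
\item Its values outside the strip and the remainder term contribute
$O(e_n^2r_n^{-1/4})=o(\ep)$.
\item The region $\{r_a\wedge r_b\le x\}$ contributes $O(x^{3/4})$ to
$E\int(|\gamma_nf_{ww}|+|\kappa_nf_{www}|)\,ds$. For the term with $\gamma_n$, use
the Cauchy-Schwarz inequality at each fixed time.
\end{itemize}
Away from the corners, weak convergence at each fixed time and dominated
convergence apply to $E\int(\gamma_nf_{ww}+\kappa_nf_{www})\,ds$. The limit is
zero. Indeed, changing the sign of the Gaussian limit preserves its law, $\TT$ and
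$u_{ww}$, and it reverses $u_{www}$ and the limit of $\gamma_n$. Thus
\begin{equation}\label{eq:dynkin}
Ef(\bar T,X_{\bar T})=F(\theta_n)+o(\ep).
\end{equation}

Next we evaluate the left side. The event $\zeta\le b$ is negligible. So is the
event that the final point has $r_b\le2r_n$. Final points with $r_a\le2r_n$
contribute $O(r_n\cdot r_n^{3/4})=o(\ep)$. Otherwise $f=1$ on $\{T=\infty\}$ and
$f=0$ on $\{T=a\}$, while on $\mathcal E_\pm$ Taylor's formula gives
\[
f(T,X_T)=-\{\nu(T)+o(1)/r_b\}\,\{\ep\ell_\pm(T)+D\}.
\]
Here $\nu(T)\le C/r_b$, and $1/(r_b\vee r_n)$ at the final point is bounded in
$L^{5/3}$ by Lemma~\ref{lem:corner}. Since $\ell_\pm(T)$ and $D/\ep$ are bounded in
$L^4$, H\"older's inequality shows that $f(T,X_T)/\ep$ is uniformly integrable on
the events now considered.

We may thus insert a cutoff $\psi(T)$, apply Lemma~\ref{lem:excess} and
\eqref{eq:ell}, and remove the cutoff. By the same sign change as before, the term
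with $\mathsf V$ has mean zero and the two sides carry equal weight. Together with
\eqref{eq:dynkin} this proves the claim.
\end{proof}

Case B with $\ell_\pm^0=q$ and with $\ell_\pm^0=1/y$, and with their negatives,
gives
\begin{equation}\label{eq:K}
\partial_cF=E[(\nu q)(\TT);a<\TT<b],\qquad K=E[(\nu/y)(\TT);a<\TT<b].
\end{equation}
Both are finite and positive. They are continuous because the proposition allows
any sequence $\theta_n\to\theta$. In particular, $F(\theta)$ is continuously
differentiable.

\begin{proof}[Proof of Theorems~\ref{th:sampling} and~\ref{th:boot} for $k=1$]
In Case P we have $\ell_+^0+\ell_-^0=0$ and $\rho_++\rho_-=1/3$, which gives
Theorem~\ref{th:sampling}. In Case S we have $F(\theta_n)=\hat F(c_n)$ and
$\ell_+^0+\ell_-^0=-2\lambda/y$. The subsequence principle then gives
Theorem~\ref{th:boot}. Local uniformity holds because $c_n\to c$ was arbitrary.
\end{proof}

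\subsection{Estimated Critical Values}

The critical values $\hat c$ and $c^*$ fluctuate on the scale $\ep$ and depend on
the whole sample. We show that these fluctuations do not affect the term of order
$\ep$. We work in Case P. Let $Z=\ep\sum_{i=1}^nz_i\in\R^2$ consist of the two
leading terms of \eqref{eq:V}, without stopping, at $t=a$ and $t=b$. The $z_i$ are
i.i.d.\ and centered. They have all exponential moments, since the individual
compensators are bounded.

\begin{lemma}\label{lem:local}
There is a symmetric measure $\Pi$ on $\R^2$, with mass $F'(c_p)$ and finite
exponential moments, such that for every continuous $\Lambda$ of at most linear
growth,
\[
P\big(S_n\le c_p+\ep\Lambda(Z)\big)=P(S_n\le c_p)+\ep\int\Lambda\,d\Pi+o(\ep).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: change of measure.} Fix $\xi\in\R^2$ and let
$dQ/dP=e^{\xi\cdot Z}/Ee^{\xi\cdot Z}$. The normalizing constant converges to an
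even function of $\xi$. The density is bounded in $L^2$, so
$Q(\zeta\le b)=o(\ep)$. Under $Q$ the individuals are still i.i.d.; we index their
processes by $i$.

Up to a bounded term, $\xi\cdot z_i$ is the integral of a bounded deterministic
function against $dN_i$. Hence $e^{\ep\xi\cdot z_i}$ is $1+O(\ep)$ times the
terminal value of an exponential martingale with relative jumps $O(\ep)$, with
deterministic bounds. Taking conditional expectations shows that the density
process of individual $i$ also has relative jumps $O(\ep)$. By Girsanov's theorem,
the $Q$-intensity of $N_i$ is $\alpha Y_i(1+\ep\beta_i)$ with $\beta_i$
predictable and uniformly bounded.

Up to $\zeta$, the process $X$ therefore has the bounded drift
$\bar\beta_n=\alpha\sum_i\beta_iY_i/Y$. By Chebyshev's inequality, outside a set
of $Q$-probability $o(\ep)$, $\int_0^t\bar\beta_n\,ds$ is uniformly within $o(1)$
of
\[
\int_0^t\frac{\alpha E_Q(\beta_1Y_1)}y\,ds
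=\frac1\ep E_Q\int_0^t\frac{dM_1}y
\longrightarrow E\Big[(\xi\cdot z_1)\int_0^t\frac{dM_1}y\Big]
=:\int_0^t\beta^\xi\,ds .
\]
These functions are uniformly Lipschitz. So the convergence is uniform,
$\beta^\xi$ is bounded, and $\beta^{-\xi}=-\beta^\xi$.

\emph{Step 2: an upper bound.} Let $c<c'$ lie in a small neighborhood of $c_p$,
with exit times $T$ and $T'$, and put $\Delta=c'-c+\ep$. We claim that
\begin{equation}\label{eq:anti}
Q(c<S_n\le c')=Q(T<\infty=T')\le C\Delta .
\end{equation}
Suppose that the exit at $T\le b\wedge\zeta$ is on the upper side; the lower side
is treated in the same way. Let $\Gamma_t$ be the upper boundary for $c'$ minus
$X_t$. Then $\Gamma_T\le C\Delta$. The process $\Gamma$ has bounded drift, jumps
$O(\ep)$, and predictable variation growing at rate $1+o(1)$.

For $\Delta\le\eta\le\eta_0$, with $\eta_0$ small, let $R$ be the first time from
$T$ onwards at which $\Gamma\notin[0,\eta)$, capped at $b\wedge\zeta$. On $[T,R]$
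the process $(\Gamma+C\ep)(\eta+C\ep-\Gamma)$ is nonnegative and has drift at most
$-1/2$, unless $R=T$. Optional stopping for this process and for $\Gamma$ gives
\begin{equation}\label{eq:ost}
E_Q[R-T\mid\F_T]\le C\Delta\eta,\qquad
E_Q[\Gamma_R\mid\F_T]=\Gamma_T+O(\Delta\eta).
\end{equation}
Consequently,
\[
Q(\Gamma_R\ge\eta\mid\F_T)\le C\Delta/\eta,\qquad
Q(R=b\mid\F_T)\le C\Delta\eta/(b-T).
\]
One of these two events must occur if $T'=\infty$ and $\zeta>b$. Choosing
$\eta=\eta_0\wedge\sqrt{b-T}$, we obtain
\[
Q(T'=\infty,\ \zeta>b\mid\F_T)\le C\min\big(1,\Delta/\sqrt{b-T}\big),
\]
where the bound is trivial if this $\eta$ is less than $\Delta$. By
Lemma~\ref{lem:corner}, $Q(b-x^2\le T\le b\wedge\zeta)\le Cx^{7/4}$ for
$x\ge r_n$. Summing over dyadic $x$ proves \eqref{eq:anti}.

\emph{Step 3: the limit.} Now let $c=c_p+\ep v_1$ and $c'=c_p+\ep v_2$, with fixed
$v=v_2-v_1>0$. By Step~2, exits with $T>b-x^2$ contribute
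$O(\ep x^{3/4})+o(\ep)$ to \eqref{eq:anti}. By weak convergence, the limit
superior of $Q(T\le a+x,\ \Gamma_T\ge0)$ tends to zero with $x$, so early exits
are negligible too. We may therefore insert a cutoff $\psi(T)$ as before.

Let $u^\xi$ be the analogue of $u$ at level $c_p$ for Brownian motion with drift
$\beta^\xi$, and put $\nu^\xi_\pm(s)=|u_w^\xi(s,\pm g(s))|$. Fix a small $\eta$,
and write $o_\eta(1)$ for terms that vanish as $\eta\to0$, uniformly in large $n$.
By \eqref{eq:ost}, the event $R-T>\sqrt\eta$ has probability $O(\ep\sqrt\eta)$.
Outside it, and for $\zeta>b$, survival requires the event
\[
\mathcal H=\mathcal E_+\cap\{\psi(T)\ne0,\ \Gamma_R\ge\eta,\ R-T\le\sqrt\eta\}
\in\F_R,\qquad Q(\mathcal H)=O(\ep/\eta).
\]

Along subsequences with $Q(\mathcal H)=o(\ep)$, this event is negligible. Along
those with $Q(\mathcal H)$ of exact order $\ep$, the exceptional sets of Step~1
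have conditional probability $o(1)$ given $\mathcal H$. This conditioning does not
change the characteristics of $X$ after $R$. By Rebolledo's theorem, the path
after $R$ then converges to a Brownian motion with drift $\beta^\xi$, whose
martingale part is independent of $(T,R)$. So we may replace the indicator of
survival on $\mathcal H$ by
\[
u^\xi(R,g(R)-\eta)=\eta\{\nu_+^\xi(T)+o_\eta(1)\}.
\]
This yields
\[
E_Q[\psi(T);\mathcal E_+,T'=\infty]
=E_Q\big[(\psi\nu_+^\xi)(T)\,\eta\,Q(\Gamma_R\ge\eta\mid\F_T);\mathcal E_+\big]
+\ep\,o_\eta(1)+o(\ep).
\]
By \eqref{eq:ost} and the bounds that follow it,
\[
\eta\,Q(\Gamma_R\ge\eta\mid\F_T)=\Gamma_T+E_Q[\Gamma_R^-\mid\F_T]+O(\ep\eta),
\]
up to an error of mean $o(\ep)$. Here $\Gamma_T=\ep vq(T)-D+o(\ep)$. With
probability tending to one, $\Gamma_R^-$ is the excess $D'$ at level $c'$, and
$T'-T\to0$ in probability on the events considered. Lemma~\ref{lem:excess},
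applied under $Q$ at both levels, shows that the contributions of $D$ and $D'$
cancel up to $o(\ep)$.

Add the two sides, let $\eta\to0$, and remove the cutoff. We obtain
\[
\ep^{-1}Q(c<S_n\le c')\to v\,\Psi(\xi),\qquad
\Psi(\xi)=E^\xi[(q\nu_\pm^\xi)(\TT);a<\TT<b],
\]
where $E^\xi$ refers to Brownian motion with drift $\beta^\xi$ and the sign is
that of the exit. The function $\Psi$ is finite by \eqref{eq:anti} and even by
reflection. Also $\Psi(0)=F'(c_p)$ by \eqref{eq:K}.

\emph{Step 4: conclusion.} The measures
$\ep^{-1}P(v_1<\sqrt n(S_n-c_p)\le v_2,\ Z\in\cdot)$ have Laplace transforms that
converge everywhere to $v_2-v_1$ times a fixed finite even function. Hence the law
of $(\sqrt n(S_n-c_p),Z)$, divided by $\ep$, converges vaguely to the product of
Lebesgue measure and a measure $\Pi$ with the stated properties. The graph of
$\Lambda$ is a null set for this product.

Finally, apply \eqref{eq:anti} with $\xi$ equal to each signed unit vector. For
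$1\le l\le\ep^{-1/2}$ this gives
\[
P\big(l\le|Z|<l+1,\ |S_n-c_p|\le C\ep l\big)\le C\ep\,l\,e^{-l/C}.
\]
Also $P(|Z|>\ep^{-1/2})=o(\ep)$. These bounds control the tails, and the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cover} for $k=1$]
By the implicit function theorem, $\hat c$ is a $C^1$ function of
$(\hat\sigma^2(t_1),\hat\sigma^2(t_2))$. By \eqref{eq:V}, outside an event of
probability $o(\ep)$,
\[
\hat c=c_p+\ep\{\gamma\cdot Z+o(1)(1+|Z|)\},
\]
where $\gamma$ is a fixed vector and the $o(1)$ is bounded by a deterministic null
sequence.

Every sequence of data sets in $\{\zeta>b\}$ satisfies the conditions of Case S.
The expansion in Theorem~\ref{th:boot} therefore holds uniformly on this event.
Inverting it gives, again uniformly,
\[
c^*=\hat c+\ep\mu+o(\ep),\qquad \mu=-(\rho-\lambda)K(c_p)/F'(c_p).
\]
Apply Lemma~\ref{lem:local} with $\Lambda(z)=\gamma\cdot z+\mu\pm\delta(1+|z|)$
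and let $\delta\to0$. Since $\Pi$ is symmetric, $\int\gamma\cdot z\,d\Pi=0$. Hence
\[
P(S_n\le c^*)=P(S_n\le c_p)+\ep\mu F'(c_p)+o(\ep).
\]
The same holds for $\hat c$ with $\mu=0$. Theorem~\ref{th:sampling} completes the
proof.
\end{proof}

\subsection{Several Components}\label{app:multi}

Let $F_j$ and $K_j$ belong to component $j$. Independence of the $U_j$ gives
$F=\prod_jF_j$ and $K=\sum_jK_j\prod_{i\ne j}F_i$. The $\hat W_j$ are
conditionally independent, so Theorem~\ref{th:boot} follows by multiplying the $k$
expansions.

For Theorem~\ref{th:sampling}, return to the original time scale and let $T$ and
$\zeta$ be the minima over all components. In the proof of
Proposition~\ref{prop}, use the product $\prod_jf_j(\sigma_j^2(t),W_j(t))$. There
are no common jumps, so its compensator is the sum over $j$ of \eqref{eq:comp}
with the weights $\prod_{i\ne j}f_i$. These weights are bounded and even under the
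joint sign change. All error bounds and \eqref{eq:dynkin} therefore persist.

Simultaneous lateral exits have vanishing probability. If component $j$ exits
first, its terminal term carries the weight $\prod_{i\ne j}f_i$, together with the
indicator that the others have not exited. Up to $o_P(1)$, this weight equals its
value at $T_L$, so Lemma~\ref{lem:excess} applies. In the limit it is a product of
stopped martingales that are independent of each other and of $U_j$, with mean
$\prod_{i\ne j}F_i$. Summing over $j$ gives the term $K/6$.

In Lemma~\ref{lem:local}, now $Z\in\R^{2k}$. Step~1 applies to each component, and
the limits under $Q$ are independent Brownian motions with drifts. The bound
\eqref{eq:anti} follows by summing over the components. In Step~3, define $\Gamma$
and $R$ from the component $j$ that exits first. The survival probability after
$R$ then has the additional factor $\prod_{i\ne j}u_i^\xi$, provided that the
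other components have not exited. We continue each $u_i^\xi$ by zero outside its
strip.

By (A1), the clocks $\sigma_i^2$ run at comparable rates on $[t_1,t_2]$. Doob's
inequality and \eqref{eq:ost} thus show that another component moves by more than
$\eta^{1/4}$ during $[T,R]$ only with probability $O(\ep\sqrt\eta)$. The functions
$u_i^\xi$ are continuous and vanish on the boundaries. So the additional factor
may be evaluated at time $T$, at a cost of $\ep\,o_\eta(1)$. It is then an
admissible weight in Lemma~\ref{lem:excess}. The rest of Step~3 gives a function
$\Psi$ that is again even, with $\Psi(0)=\sum_jF_j'\prod_{i\ne j}F_i=F'$ at $c_p$.
Step~4 and the proof of Theorem~\ref{th:cover} are unchanged. \qed

\section*{References}
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep1pt\parsep0pt}\small
\item Andersen, P.K., Borgan, \O., Gill, R.D. and Keiding, N. (1993).
\emph{Statistical Models Based on Counting Processes}. Springer.
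\item Bie, O., Borgan, \O. and Liest\o l, K. (1987). Confidence intervals and
confidence bands for the cumulative hazard rate function and their small sample
properties. \emph{Scand. J. Statist.} 14, 221--233.
\item Bluhmki, T., Dobler, D., Beyersmann, J. and Pauly, M. (2016). The wild
bootstrap for multivariate Nelson-Aalen estimators. arXiv:1602.02071.
\item Chen, K. and Lo, S.-H. (1996). On bootstrap accuracy with censored data.
\emph{Ann. Statist.} 24, 569--595.
\item Dietrich, M.T., Dobler, D. and de Gunst, M.C.M. (2023). Wild bootstrap for
counting process-based statistics. arXiv:2310.17308.
\item Dobler, D., Pauly, M. and Scheike, T.H. (2019). Confidence bands for
multiplicative hazards models: flexible resampling approaches. \emph{Biometrics}
75, 906--916.
\item Feller, W. (1971). \emph{An Introduction to Probability Theory and Its
Applications}, Vol.~II, 2nd ed. Wiley.
\item Gobet, E. and Menozzi, S. (2010). Stopped diffusion processes: boundary
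corrections and overshoot. \emph{Stochastic Process. Appl.} 120, 130--162.
\item Hall, W.J. and Wellner, J.A. (1980). Confidence bands for a survival curve
from censored data. \emph{Biometrika} 67, 133--143.
\item Keener, R. (2013). Improving Brownian approximations for boundary crossing
problems. \emph{Bernoulli} 19, 137--153.
\item Koike, Y. (2024). High-dimensional bootstrap and asymptotic expansion.
arXiv:2404.05006.
\item Lady\v zenskaja, O.A., Solonnikov, V.A. and Ural'ceva, N.N. (1968).
\emph{Linear and Quasi-linear Equations of Parabolic Type}. American Mathematical
Society.
\item Lai, T.L. (1976). Asymptotic moments of random walks with applications to
ladder variables and renewal theory. \emph{Ann. Probab.} 4, 51--66.
\item Lin, D.Y. (1997). Non-parametric inference for cumulative incidence
functions in competing risks studies. \emph{Stat. Med.} 16, 901--910.
\item Lin, M., Rempala, G., Kenah, E. and Lin, Q. (2026). Simultaneous confidence
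bands for cumulative hazard via exchangeable bootstrap and box calibration.
arXiv:2606.30982.
\item Liu, R.Y. (1988). Bootstrap procedures under some non-i.i.d.\ models.
\emph{Ann. Statist.} 16, 1696--1708.
\item Nair, V.N. (1984). Confidence bands for survival functions with censored
data: a comparative study. \emph{Technometrics} 26, 265--275.
\item Siegmund, D. (1979). Corrected diffusion approximations in certain random
walk problems. \emph{Adv. Appl. Probab.} 11, 701--719.
\item Siegmund, D. (1985). \emph{Sequential Analysis}. Springer.
\item Siegmund, D. and Yuh, Y.-S. (1982). Brownian approximations to first passage
probabilities. \emph{Z. Wahrsch. verw. Gebiete} 59, 239--248.
\item Strawderman, R.L. and Wells, M.T. (1997). Accurate bootstrap confidence
limits for the cumulative hazard and survivor functions under random censoring.
\emph{J. Amer. Statist. Assoc.} 92, 1356--1374.
\item Wu, C.F.J. (1986). Jackknife, bootstrap and other resampling methods in
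regression analysis. \emph{Ann. Statist.} 14, 1261--1295.
\end{list}

\end{document}
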